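\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\C{\mathbb{C}}
\def\J{\mathbb{J}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\B{\mathcal{B}}
\def\om{\mathbf{\Omega}}

\begin{document}

\title[A short proof of the Lasserre--Zeron formula]{A short proof of the
Lasserre--Zeron formula for counting lattice points of polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $A\in\Z^{m\times n}$, Lasserre and Zeron wrote the sum $h(y;z)$ of the
monomials $z^x$ over the nonnegative integer solutions of $Ax=y$ as a sum of
explicit rational functions indexed by bases of $A$. Their proof rests on
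theorems of Brion and of Brion and Vergne. We give a short proof from first
principles, by induction on the number of columns. Following a line segment
through a chain of unit cubes shows that the difference of the two sides is
unchanged when multiplied by a nontrivial monomial, so it is zero. Unbounded and
degenerate polyhedra need no separate treatment. Their partial fraction
expansion of the generating function follows as well.\\
{\bf Keywords:} Lattice points; vector partition functions; Brion's formula.
\end{abstract}

\maketitle

\section{Introduction}

Let $A\in\Z^{m\times n}$ have rank $m$. Each $y\in\Z^m$ determines a
polyhedron, possibly unbounded,
\begin{equation}\label{omega}
\om(y)\,:=\,\{x\in\R^n\mid Ax=y;\ x\geq0\},
\end{equation}
whose lattice points are recorded by the \emph{counting function}
\begin{equation}\label{h}
h(y;z)\,:=\sum_{x\in\om(y)\cap\Z^n}z^x,\qquad z^x:=z_1^{x_1}\cdots z_n^{x_n}.
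\end{equation}
The main theorem of Lasserre and Zeron \cite[Theorem 2]{LZ} states that, for
$y$ in the closure of a chamber $\gamma$,
\begin{equation}\label{intro}
h(y;z)\,=\sum_{\sigma\in\B(\J_A,\gamma)}\frac{R_1(y,\sigma;z)}{R_2(\sigma;z)}.
\end{equation}
Here $\sigma$ runs over the bases of $A$ whose cone contains $\gamma$, the
numerator is an explicit Laurent polynomial, and the denominator is a product
of $n-m$ binomials. Each fraction is the generating function of a simplicial
cone, and is easy to obtain. The difficulty is to show that the fractions add
up to $h$. In \cite{LZ} this is deduced from Brion's theorem \cite{Brion} and
from a decomposition of $\om(y)$, modulo polyhedra containing lines, due to
Brion and Vergne \cite{BV}.

Formulas of this type have been proved in many ways. The \emph{primal} proofs,
in the terminology of \cite{LZ}, work with the polyhedron. Brion used
equivariant $K$-theory. The usual elementary route first establishes an
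identity between indicator functions, by polarity or by the Brianchon--Gram
relation, and then applies a valuation which sends cones to rational functions
and annihilates those containing a line; see \cite{BP,BHS}. Beck, Haase and
Sottile \cite{BHS} keep the valuation but need the identity only for a simplex.
They pass to a general polytope by a triangulation and a generic displacement.
H\"uttemann \cite{Hu} argues with visibility complexes, and Jochemko \cite{Jo}
with a linear recursion for the dilates of a lattice polytope.

The \emph{dual} proofs let $y$ vary. Using difference equations, Dahmen and
Micchelli \cite{DM} showed that $h(y;1)$ is a quasipolynomial on the enlarged
chamber $\gamma-A[0,1]^n$. De Concini, Procesi and Vergne \cite{DPV} reproved
this through a decomposition indexed by the subspaces spanned by columns of
$A$, and Berline and Vergne \cite{BeV} derived it from the Brianchon--Gram
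relation. Szenes and Vergne \cite{SV} used multidimensional residues to extend
the Brion--Vergne formula for $h(y;z)$ to the enlarged chamber, when the
columns of $A$ lie in an open half-space.

\vspace{0.2cm}
\noindent
{\bf Contribution:} We prove (\ref{intro}) with one recurrence and one line
segment. Let $E(y)$ be the difference of its two sides. Then
$E(y)-z_kE(y-A_k)$ is the same difference for the matrix with the column $A_k$
deleted. By induction, $E(y)=z_kE(y-A_k)$ for suitable $y$ and $k$. A segment
in the direction of a nonzero integer vector $v\in\ker A$ strings these
relations into a \emph{closed walk}, which gives
\[
E(y)\,=\,z^{-v}E(y),\qquad\hbox{and hence}\qquad E(y)=0.
\]
The whole argument is Lemma \ref{deletion} and Proposition \ref{walk}. It uses
no faces, triangulations, Euler characteristic, valuation or residues, and its
only infinite series is $h$ itself. None of the results cited above is assumed.
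The other formulas of \cite{LZ} are recovered in \S\ref{simplifications} and
\S\ref{generating}.

Several ingredients are borrowed. The deletion recurrence for $h$ is classical,
the enlarged chamber comes from \cite{DM}, and for bounded polyhedra the
\emph{statement} of Proposition \ref{walk} is essentially that of \cite{SV}.
Alexandersson \cite[Lemma 2.3]{Al} telescopes the unweighted recurrence along a
path, inside an induction, to prove eventual polynomiality along rays. Our
induction may also be seen as a discrete analogue of Barvinok's reduction of an
exponential integral to the facets by Stokes' formula \cite{Ba}. What is new,
to our knowledge, is the closed walk, which makes the recurrence alone
sufficient to prove (\ref{intro}).

\section{Deleting a column}

\subsection{Notation and definitions}

Let $n\geq m\geq1$ and $A\in\Z^{m\times n}$. Since deleting a column can lower
the rank, we assume that $A$ has rank $m$ only where we say so. We write $A_k$
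for the $k$th column, $e_k$ for the $k$th unit vector of $\R^n$,
$\N:=\{0,1,2,\ldots\}$ and $\Z_\mu:=\{0,1,\ldots,\mu-1\}$. Inequalities between
vectors are read entrywise. Unless stated otherwise, $z\in\C^n$ satisfies
$0<|z_k|<1$ for all $k$. The series (\ref{h}) is then absolutely convergent and
continuous in $z$, being a subseries of $\sum_{x\in\N^n}z^x$.

\begin{definition}
A \emph{basis} is an $m$-element set $\sigma\subset\{1,\ldots,n\}$ for which
$A_\sigma:=[A_j]_{j\in\sigma}$ is invertible, and $\J_A$ is the set of bases.
We put $\mu_\sigma:=|\det A_\sigma|$ and write $\sigma^c$ for the complement of
$\sigma$. A vector $x$ splits into $x_\sigma$ and $x_{\sigma^c}$, and the
entries of $A_\sigma^{-1}y$ are indexed by $\sigma$.
\end{definition}

\begin{definition}
A vector $\xi\in\R^m$ is \emph{regular} if it is not a linear combination of
fewer than $m$ columns of $A$. For such a vector, let
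\[
\B(\xi)\,:=\,\{\sigma\in\J_A\mid A_\sigma^{-1}\xi>0\}.
\]
\end{definition}

For $\sigma\in\J_A$ and $k\notin\sigma$, let $v[k,\sigma]\in\R^n$ have $k$th
entry $\mu_\sigma$, $\sigma$-part $-\mu_\sigma A_\sigma^{-1}A_k$, and all other
entries zero. This vector lies in $\ker A$, and it is integral by Cramer's
rule. For every $y\in\Z^m$ set
\begin{align}
\label{R1}
R_1(y,\sigma;z)&:=\sum\{z^x\mid x\in\Z^n;\ Ax=y;\
0\leq x_k<\mu_\sigma\hbox{ for all }k\notin\sigma\},\\
\label{R2}
R_2(\sigma;z)&:=\prod_{k\notin\sigma}\bigl(1-z^{v[k,\sigma]}\bigr)
\,=\,\prod_{k\notin\sigma}
\Bigl(1-z_k^{\mu_\sigma}z_\sigma^{-\mu_\sigma A_\sigma^{-1}A_k}\Bigr).
\end{align}
A solution of $Ax=y$ is determined by $u=x_{\sigma^c}$. So (\ref{R1}) is a
finite sum, and it is the one used in \cite{LZ}:
\[
R_1(y,\sigma;z)\,=\sum_{u\in\Z_{\mu_\sigma}^{n-m}}
\delta_\sigma(y-A_{\sigma^c}u)\;
z_{\sigma^c}^{u}\,z_\sigma^{A_\sigma^{-1}(y-A_{\sigma^c}u)},
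\]
where $\delta_\sigma(w)$ is $1$ if $A_\sigma^{-1}w\in\Z^m$ and $0$ otherwise.

\subsection{The deletion recurrence}

Fix a regular vector $\xi$, and fix $z$ with $R_2(\sigma;z)\neq0$ for all
$\sigma\in\B(\xi)$. Define the \emph{error}
\begin{equation}\label{error}
E(y)\,:=\,h(y;z)-\sum_{\sigma\in\B(\xi)}\frac{R_1(y,\sigma;z)}{R_2(\sigma;z)},
\qquad y\in\Z^m.
\end{equation}
When $n>m$, a superscript $(k)$ marks an object formed after deleting the
column $A_k$ and the variable $z_k$. The other columns keep their labels, and
$\xi$ is unchanged. It is still regular, and $\B^{(k)}(\xi)$ consists of the
bases in $\B(\xi)$ that do not contain $k$.

\begin{lemma}\label{deletion}
If $n>m$, then for all $y\in\Z^m$ and $1\leq k\leq n$,
\begin{equation}\label{recurrence}
E(y)-z_kE(y-A_k)\,=\,E^{(k)}(y).
\end{equation}
\end{lemma}

\begin{proof}
In the sums (\ref{h}) and (\ref{R1}), replacing $y$ by $y-A_k$ and multiplying
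by $z_k$ again gives a sum of $z^x$ over solutions of $Ax=y$, with the range of
$x_k$ raised by one.

For $h$, the range $x_k\geq0$ becomes $x_k\geq1$. Subtraction leaves the terms
with $x_k=0$, whose sum is $h^{(k)}(y;z)$.

For $R_1$ with $k\in\sigma$, the range of $x_k$ is all of $\Z$, so subtraction
leaves nothing.

For $R_1$ with $k\notin\sigma$, subtraction leaves the terms with $x_k=0$ minus
those with $x_k=\mu_\sigma$. The second set of exponents is the translate of
the first by $v[k,\sigma]$, so the result is
$(1-z^{v[k,\sigma]})R_1^{(k)}(y,\sigma;z)$. Dividing by
$R_2=(1-z^{v[k,\sigma]})R_2^{(k)}$ gives $R_1^{(k)}/R_2^{(k)}$. Summing over
$\sigma\in\B(\xi)$ proves (\ref{recurrence}).
\end{proof}

\section{Computing $h(y;z)$: A closed walk}

We first prove the formula on a set of right-hand sides $y$ that is large
enough to carry the induction.

\begin{proposition}\label{walk}
Let $\xi$ be regular, and let $y\in\Z^m$ satisfy $y+At=\xi$ for some
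$t\in[0,1]^n$. Then $E(y)=0$.
\end{proposition}

\begin{proof}
By continuity we may assume that $z^v\neq1$ for every nonzero $v\in\Z^n$, since
such $z$ are dense. We use induction on $n$.

Let $n=m$. If $Ax=y$ has no integer solution, the sums (\ref{h}) and (\ref{R1})
are empty. If $x$ is an integer solution, then $\xi=A(x+t)$. By regularity, $A$
is invertible and $x+t$ has no zero entry. As $x$ is integral and
$t\in[0,1]^n$, the conditions $x\geq0$ and $x+t>0$ are therefore equivalent.
The two terms of (\ref{error}) both equal $z^x$ if these conditions hold, and
both vanish otherwise.

Let $n>m$. Choose a nonzero $v\in\Z^n$ with $Av=0$, and label each unit cube
$x+[0,1]^n$, $x\in\Z^n$, with the number
\[
g(x)\,:=\,z^{-x}E(y+Ax).
\]
Let $S$ be the segment from $t$ to $t+v$, so that $y+Ap=\xi$ for all $p\in S$.
We claim that \emph{two cubes with a common facet that meets $S$ have the same
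label}. Indeed, let $p\in S$ lie in the cubes at $x$ and at $x-e_k$. Then
\[
(y+Ax)+A(p-x)=\xi,\qquad p-x\in[0,1]^n,\qquad (p-x)_k=0.
\]
The induction hypothesis gives $E^{(k)}(y+Ax)=0$, and by (\ref{recurrence})
this says that $g(x)=g(x-e_k)$.

The segment leads from the cube at $0$ to the cube at $v$ through such facets.
Explicitly, let $p$ run along $S$ and let $x$ start at $0$. If $v_k>0$, raise
$x_k$ by one when $p_k$ takes each of the values $1,\ldots,v_k$. If $v_k<0$,
lower $x_k$ by one when $p_k$ takes each of the values $0,-1,\ldots,v_k+1$.
Make simultaneous changes one at a time. Then $p\in x+[0,1]^n$ both before and
after every change, and $x$ ends at $v$. Hence
\[
E(y)\,=\,g(0)\,=\,g(v)\,=\,z^{-v}E(y).
\]
Since $z^v\neq1$, we conclude that $E(y)=0$.
\end{proof}

\noindent
\textbf{Example:} Take $A=[2\ \ 3]$, $y=0$, $t=(\frac1{10},\frac1{10})$,
$\xi=\frac12$ and $v=(3,-2)$. The segment visits the cubes at $(0,0)$,
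$(0,-1)$, $(1,-1)$, $(1,-2)$, $(2,-2)$ and $(3,-2)$. Equality of their labels
reads
\[
E(0)=z_2E(-3)=\frac{z_2}{z_1}E(-1)=\frac{z_2^2}{z_1}E(-4)
=\frac{z_2^2}{z_1^2}E(-2)=\frac{z_2^2}{z_1^3}E(0).
\]
The walk passes through right-hand sides for which the polyhedron is empty.
This is why Proposition \ref{walk} has to cover them.

\vspace{9pt}
From now on $A$ has rank $m$. For $\sigma\in\J_A$, let $C(\sigma)$ be the
closed cone generated by the columns of $A_\sigma$. The \emph{chambers} are the
interiors of the maximal cones in the common refinement of the cones
$C(\sigma)$. Thus a chamber $\gamma$ is a nonempty open convex cone inside
$\{Ax\mid x\geq0\}$, and each $C(\sigma)$ either contains $\gamma$ or is
disjoint from it. As in \cite{LZ}, put
\begin{align*}
\B(\J_A,\gamma)&:=\{\sigma\in\J_A\mid\gamma\subset C(\sigma)\},\\
C(\om(y),\sigma)&:=\{x\in\R^n\mid Ax=y;\ x_{\sigma^c}\geq0\}.
\end{align*}
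Let $f[C(\om(y),\sigma),z]$ denote the rational function of
$z\in(\C\setminus\{0\})^n$ that equals the sum of $z^x$ over the lattice points
of $C(\om(y),\sigma)$ where this sum converges absolutely.

\begin{theorem}[{\cite[Theorem 2]{LZ}}]\label{main}
Let $\gamma$ be a chamber and $y\in\Z^m\cap\overline{\gamma}$. Then
\begin{equation}\label{formula}
h(y;z)\,=\sum_{\sigma\in\B(\J_A,\gamma)}\frac{R_1(y,\sigma;z)}{R_2(\sigma;z)}
\,=\sum_{\sigma\in\B(\J_A,\gamma)}f[C(\om(y),\sigma),z]
\end{equation}
whenever $0<|z_k|<1$ for all $k$ and none of the denominators vanishes.
\end{theorem}

\begin{proof}
The vectors that are not regular fill finitely many proper subspaces, so there
is $\hat{x}\geq0$ such that $A\hat{x}$ is regular and lies in $\gamma$. Put
$\xi:=y+\lambda A\hat{x}$. Each of those subspaces contains $\xi$ for at most
one value of $\lambda$. So for small $\lambda>0$ the vector $\xi$ is regular
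and $t:=\lambda\hat{x}\in[0,1]^n$. Moreover $\xi\in\gamma$, because $\gamma$ is
an open convex cone and $y\in\overline{\gamma}$. Hence
$\B(\xi)=\B(\J_A,\gamma)$, and Proposition \ref{walk} gives the first equality.

The second equality holds term by term. Divide each $x_k$, $k\notin\sigma$, by
$\mu_\sigma$ with remainder. This writes each lattice point of
$C(\om(y),\sigma)$ uniquely as an exponent occurring in (\ref{R1}) plus
$\sum_{k\notin\sigma}q_k\,v[k,\sigma]$, with $q_k\in\N$. Summing the geometric
series gives $R_1/R_2$ on the nonempty open set where $|z^{v[k,\sigma]}|<1$ for
all $k\notin\sigma$.
\end{proof}

\subsection{Simplifications of the terms}\label{simplifications}

Two shorter forms of (\ref{formula}) appear in \cite{LZ}. For $k\notin\sigma$,
let $\nu_{k,\sigma}$ be the order of $A_k$ in the group $\Z^m/A_\sigma\Z^m$.
Define $R_1^*$ and $R_2^*$ by using $\nu_{k,\sigma}$ in place of $\mu_\sigma$
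in $v[k,\sigma]$, (\ref{R1}) and (\ref{R2}). Also put
$r_\sigma(y):=y-A_\sigma\lfloor A_\sigma^{-1}y\rfloor$, with the floor taken
entrywise. This vector depends only on the class of $y$ in the same group, so
it takes only $\mu_\sigma$ values.

\begin{corollary}[{\cite[Corollary 3 and Theorem 4]{LZ}}]
The terms of (\ref{formula}) satisfy
\[
\frac{R_1(y,\sigma;z)}{R_2(\sigma;z)}
\,=\,\frac{R_1^*(y,\sigma;z)}{R_2^*(\sigma;z)}
\,=\,\frac{R_1(r_\sigma(y),\sigma;z)}{R_2(\sigma;z)}\;
z_\sigma^{\lfloor A_\sigma^{-1}y\rfloor}.
\]
\end{corollary}

\begin{proof}
Since $\nu_{k,\sigma}A_\sigma^{-1}A_k$ is integral, the division in the last
proof can be done with $\nu_{k,\sigma}$ in place of $\mu_\sigma$. So
$R_1^*/R_2^*$ also equals $f[C(\om(y),\sigma),z]$. For the last expression,
translate $x_\sigma$ by $\lfloor A_\sigma^{-1}y\rfloor$ in (\ref{R1}).
\end{proof}

\section{Generating function}\label{generating}

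Lasserre and Zeron also expand
\begin{equation}\label{H}
H(s)\,:=\sum_{y\in\Z^m}h(y;z)\,s^y\,=\,\prod_{k=1}^n\frac1{1-z_ks^{A_k}}
\end{equation}
into simple fractions, using a second identity from \cite{BV}. From this they
extract a formula for $h$ that is valid on all of $\Z^m$. Both results follow
from Proposition \ref{walk}.

Fix $\hat{x}\geq0$ such that $A\hat{x}$ is regular. Equivalently, none of the
vectors $A_\sigma^{-1}A\hat{x}$, $\sigma\in\J_A$, has a zero entry. For
$\sigma\in\J_A$ and $u\in\Z_{\mu_\sigma}^{n-m}$, write
$b:=A_\sigma^{-1}A_{\sigma^c}u$. Define $\eta[\sigma,u]\in\Z^n$ by
$\eta[\sigma,u]_{\sigma^c}:=u$ and, for $j\in\sigma$,
\begin{equation}\label{eta}
\eta[\sigma,u]_j\,:=\,
\begin{cases}
\lceil-b_j\rceil&\hbox{if }[A_\sigma^{-1}A\hat{x}]_j>0,\\
1-\lceil b_j\rceil&\hbox{if }[A_\sigma^{-1}A\hat{x}]_j<0.
\end{cases}
\end{equation}
This is the least integer $\geq-b_j$ in the first case, and the least integer
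$>-b_j$ in the second. In particular
$A_\sigma^{-1}A\eta[\sigma,u]=\eta[\sigma,u]_\sigma+b$ lies in $[0,1]^m$.

\begin{theorem}[{\cite[Theorems 5 and 6]{LZ}}]\label{expansion}
As rational functions of $z$ and $s$,
\begin{equation}\label{fractions}
H(s)\,=\sum_{\sigma\in\J_A}\frac1{R_2(\sigma;z)}
\Biggl[\prod_{j\in\sigma}\frac1{1-z_js^{A_j}}\Biggr]
\sum_{u\in\Z_{\mu_\sigma}^{n-m}}z^{\eta[\sigma,u]}s^{A\eta[\sigma,u]}.
\end{equation}
Moreover, if $0<|z_k|<1$ for all $k$ and no $R_2(\sigma;z)$ vanishes, then for
every $y\in\Z^m$,
\begin{equation}\label{global}
h(y;z)\,=\sum_{\sigma\in\J_A}\frac1{R_2(\sigma;z)}
\sum_{\substack{u\in\Z_{\mu_\sigma}^{n-m},\ q\in\N^m\\
A\eta[\sigma,u]+A_\sigma q=y}}z^{\eta[\sigma,u]}z_\sigma^q,
\end{equation}
and only bases with $A_\sigma^{-1}y\geq0$ contribute.
\end{theorem}

\begin{proof}
Fix $y$. As in the proof of Theorem \ref{main}, Proposition \ref{walk} applies
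with $\xi=y+\lambda A\hat{x}$ for all small $\lambda>0$. Let $\sigma\in\J_A$,
let $x$ be an exponent occurring in (\ref{R1}), and put $u=x_{\sigma^c}$. Then
$A_\sigma^{-1}\xi=x_\sigma+b+\lambda A_\sigma^{-1}A\hat{x}$. So for small
$\lambda$, (\ref{eta}) gives
\[
\sigma\in\B(\xi)\quad\Longleftrightarrow\quad
q:=x_\sigma-\eta[\sigma,u]_\sigma\in\N^m.
\]
The inner sum of (\ref{global}) is therefore $R_1(y,\sigma;z)$ if
$\sigma\in\B(\xi)$, and is empty otherwise. This proves (\ref{global}). Letting
$\lambda\to0$ shows that $A_\sigma^{-1}y\geq0$ for every basis that
contributes.

Now multiply (\ref{global}) by $s^y$ and sum over $y\in\Z^m$. The series
converge absolutely on the nonempty open set where $|z_ks^{A_k}|<1$ for all
$k$. The sums over $q$ are geometric, and they give (\ref{fractions}).
\end{proof}

The proof also shows how the two counting formulas of \cite{LZ} are related. If
$y\in\overline{\gamma}$ and $A\hat{x}\in\gamma$, then the bases outside
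$\B(\J_A,\gamma)$ contribute nothing to (\ref{global}), and the remaining terms
are exactly those of (\ref{formula}).

\end{document}
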